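\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathbf D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A sharp universal bound and limiting distributions\\
for the most significant increment of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be i.i.d.\ random variables, or a random permutation of $n$ fixed numbers. Attach to every interval the exact $p$-value of the sum over it, and let $\PP_n$ be the smallest of these $p$-values. We prove that
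$$
\P[\PP_n\le\eps]\le(\log4+o(1))\,n\eps\log(1/\eps)
$$
as $\eps\to0$ with $\log(1/\eps)=o(n)$, uniformly over all distributions and all sets of numbers. No moments are assumed, and the constant $\log 4$ is optimal. For every continuous distribution $F$ we show that $\P[\PP_n>x/(n\log n)]\to e^{-\Theta(F)x}$, where $\Theta(F)$ is explicit and is positive exactly when the right tail has an exponential moment. Thus the Gumbel law of Siegmund and Venkatraman, which breaks down for standardized non-Gaussian increments, holds on the scale of $p$-values for all such $F$. We also prove a distribution-free inequality for any Vapnik--Chervonenkis family of windows. It implies that the D\"umbgen--Spokoiny statistic built from $p$-values has its Gaussian limit in every dimension, for every noise of finite variance, with no lower bound on the size of the windows. All results cover permutation $p$-values, which do not require knowledge of the noise. The proofs use correlation inequalities, a rigidity property of conditioned sums, and the double sum method.
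\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}
A long record of noisy measurements may hide a stretch, of unknown position and length, on which the values are too large. One looks for it by testing every interval and reporting the most significant one. The tests are numerous and strongly dependent. The basic question is how significant the best interval appears when there is nothing but noise.

Let $X_1,X_2,\ldots$ be independent identically distributed (i.i.d.)\ and write $S_I=\sum_{i\in I}X_i$. The classical multiscale scan statistic, for noise of mean $0$ and variance $1$, is $\mathbf M_n=\max_I S_I/\sqrt{|I|}$, where $I$ runs over the intervals in $\{1,\ldots,n\}$. Its almost sure growth was found by Shao~\cite{shao}. For Gaussian noise, Siegmund and Venkatraman~\cite{sv} proved that, with an explicit constant $\Theta$,
\begin{equation}\label{eq:sv}
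\lim_{n\to\infty}\P\left[\mathbf M_n\le\sqrt{2\log n}+\frac{\frac12\log\log n+\log\frac{\Theta}{2\sqrt\pi}+\tau}{\sqrt{2\log n}}\right]=\exp\{-e^{-\tau}\},\qquad\tau\in\R;
\end{equation}
see~\cite{kab} for higher dimensions. Kabluchko and Wang~\cite{kw}, whose paper is our starting point, discovered that this law is not universal. They found three regimes of non-Gaussian light-tailed noise, and \eqref{eq:sv} holds in none of them. The centering, and even the lengths of the intervals that matter, depend on fine properties of the distribution.

The penalized scan statistic of D\"umbgen and Spokoiny~\cite{ds} meets the same difficulty. Its Gaussian limit has been extended to exponential families after discarding small windows: Frick, Munk and Sieling~\cite{fms} need many more than $\log^3n$ observations per window, and K\"onig, Munk and Werner~\cite{kmw} need many more than $\log^{12}n$ in dimension $d$. K\"ohne and Mies~\cite{km} show that without a cut-off the statistic can diverge even for subgaussian noise. For such noise they prove convergence of a differently weighted statistic in the upper part of its distribution. Tests based on subgaussian tail bounds and on sparse families of windows are studied in~\cite{rw,wp}, and the first order power of permutation and rank scans in~\cite{actw}.

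We show that universality is restored, on all scales, when windows are compared by their exact $p$-values. Let $\Omega$ be a set of $N$ sites. We consider two models for the observations $(X_i)_{i\in\Omega}$:
\begin{itemize}
\item[(I)] they are i.i.d.\ with an arbitrary distribution $F$;
\item[(P)] they are a uniformly random arrangement of arbitrary numbers $x_1\le\ldots\le x_N$.
\end{itemize}
For a non-empty \emph{window} $W\subset\Omega$ with $l$ sites define
$$
\bar F_l(y)=\P[S_W\ge y],\qquad p_W=\bar F_l(S_W),\qquad Z_W=\bar\Phi^{-1}(p_W),
$$
where $\bar\Phi$ is the standard normal tail function. For standard Gaussian noise, $Z_W=S_W/\sqrt{|W|}$. An i.i.d.\ sample from an unknown distribution follows model (P) given its order statistics, and $p_W$ is then the \emph{permutation $p$-value}. In model (P) we scan only windows with $|W|\le N/2$.

For $\Omega=\{1,\ldots,n\}$ let $\PP_n=\min_Ip_I$, where $I$ runs over the intervals. Statistics of this kind are common in applications, where they are calibrated by simulation~\cite{wy,bump}. We know of no earlier limit theory for $\PP_n$ outside the Gaussian case.

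\subsection{The universal bound}
The Bonferroni inequality bounds $\P[\PP_n\le\eps]$ by about $n^2\eps/2$. Our first theorem determines the worst case that can really occur.

\begin{theorem}\label{thm:sharp}
Let $\eps_n\to0$ and $\log(1/\eps_n)=o(n)$. For every sequence of models \textup{(I)} or \textup{(P)} on $\{1,\ldots,n\}$,
$$
\limsup_{n\to\infty}\frac{\P[\PP_n\le\eps_n]}{n\eps_n\log(1/\eps_n)}\le\log4 .
$$
The constant $\log4$ cannot be lowered in either model.
\end{theorem}

The distribution may change with $n$ in any way. Hence the test that rejects when some interval has permutation $p$-value at most $\alpha/(\log4\cdot n\log n)$ has asymptotic level at most $\alpha$, uniformly over all exchangeable data.

\subsection{The Gumbel limit}
Now fix a continuous distribution $F$. Let $\varphi(t)=\log\E e^{tX_1}$ and $t_\infty=\sup\{t\ge0:\varphi(t)<\infty\}$. Nothing is assumed about the left tail. If $t_\infty>0$, the function $\kappa(t)=t\varphi'(t)-\varphi(t)$ increases strictly on $(0,t_\infty)$ from $\kappa(0+)=0$. For $a>0$ let $t(a)$ solve $\kappa(t)=1/a$. If there is no solution, put $t(a)=t_\infty$; in that case $t_\infty$ and $\varphi(t_\infty)$ are finite, see Section~\ref{sec:ind6}. With $S_k=X_1+\ldots+X_k$, define
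\begin{equation}\label{eq:Theta}
\Theta(F)=\int_0^\infty\exp\left\{-2\sum_{k=1}^\infty\frac1k\,\E\min\big(1,e^{t(a)S_k-k\varphi(t(a))}\big)\right\}da .
\end{equation}
If $t_\infty=0$, put $\Theta(F)=0$.

\begin{theorem}\label{thm:gumbel}
Let $X_1,X_2,\ldots$ be i.i.d.\ with a continuous distribution $F$. Then, for every $x>0$,
\begin{equation}\label{eq:gumbel}
\lim_{n\to\infty}\P\left[\PP_n>\frac{x}{n\log n}\right]=e^{-\Theta(F)x},
\end{equation}
both for the exact and for the permutation $p$-values. If $t_\infty>0$, then $0<\Theta(F)\le\log4$. For the permutation $p$-values of the ranks, \eqref{eq:gumbel} holds with the constant of the uniform distribution.
\end{theorem}

By the asymptotics of $\bar\Phi$, this means for $t_\infty>0$ that \eqref{eq:sv} holds with $\mathbf M_n$ replaced by $\max_IZ_I$ and with $\Theta=\Theta(F)$. The regimes of~\cite{kw} merge into one, in which the relevant lengths are $a\log n$, $a>0$.

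\subsection{General windows}
A \emph{bracket of width $\delta$} is a pair $B\subset B^+\subset\Omega$ with $|B^+\setminus B|\le\delta|B|$. It covers the windows $W$ with $B\subset W\subset B^+$. Let $\cN(\cW,\delta)$ be the least number of such brackets needed to cover a family $\cW$.

\begin{theorem}\label{thm:vc}
There is an absolute constant $c>0$ with the following property. In every model \textup{(I)} or \textup{(P)}, for every family $\cW$ of windows of Vapnik--Chervonenkis \textup{(VC)} dimension at most $V\in\{1,2,\ldots\}$ and every $\eps\in(0,1)$,
$$
\P\Big[\min_{W\in\cW}p_W\le\eps\Big]\le2^{16}\,\eps\;\cN\Big(\cW,\frac{c}{V\log(e/\eps)}\Big).
$$
\end{theorem}

So the effective number of tests is bounded by a purely geometric quantity, whatever the noise.

\subsection{The invariance principle on all scales}
Let $\Omega=\{1,\ldots,n\}^d$ and $N=n^d$. Let $\cR$ be either the class of all non-degenerate axis-parallel boxes in $[0,1]^d$, or a VC class of convex bodies $R\subset[0,1]^d$ on which $(\diam R)^d/|R|$ is bounded. Here $|R|$ is the volume. Balls and rotated cubes are examples of the second kind. Let $\cW_n$ consist of the non-empty sets $nR\cap\Omega$, $R\in\cR$, and define
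$$
\DD_n=\max_{W\in\cW_n}\Big(Z_W-\sqrt{2\log(eN/|W|)}\Big)_+ .
$$
Denote by $\mathbf B$ the Gaussian white noise on $[0,1]^d$.

\begin{theorem}\label{thm:inv}
\textup{(a)} In every model \textup{(I)} or \textup{(P)} we have $\P[\DD_n>t]\le Ce^{-t^2/2}$ for all $n$ and $t\ge1$, where $C$ depends only on $\cR$.

\textup{(b)} Let the observations be i.i.d.\ with a fixed distribution of finite positive variance. For the exact $p$-values, as $n\to\infty$,
$$
\DD_n\overset{d}{\longrightarrow}\sup_{R\in\cR}\Big(\frac{\mathbf B(R)}{\sqrt{|R|}}-\sqrt{2\log(e/|R|)}\Big)_+ .
$$
For the permutation $p$-values, with $\cR$ restricted to $|R|\le1/3$, the same holds with $\mathbf B(R)/\sqrt{|R|}$ replaced by $(\mathbf B(R)-|R|\,\mathbf B([0,1]^d))/\sqrt{|R|(1-|R|)}$.
\end{theorem}

In contrast to~\cite{fms,kmw}, all windows are scanned, down to single sites. In contrast to~\cite{km}, the whole distribution converges and two moments suffice. The permutation version is computed from the data alone, and its limit contains no unknown parameter.

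\subsection{Examples}
\subsubsection{Gaussian}
Here $t(a)=\sqrt{2/a}$, and we recover \eqref{eq:sv} with
$$
\Theta=\int_0^\infty\exp\Big\{-4\sum_{k\ge1}\frac1k\,\bar\Phi\big(\sqrt{k/(2a)}\big)\Big\}\,da .
$$

\subsubsection{Uniform and exponential}
By~\cite{kw}, the maximum $\mathbf M_n$ is attained on lengths of order $\log^2n$ for uniform noise, and on a single observation for exponential noise. In both cases $\max_IZ_I$ satisfies \eqref{eq:sv}.

\subsubsection{Heavy tails}
For Pareto or Cauchy noise $\Theta(F)=0$. A very heavy \emph{left} tail has the opposite effect. The sum is then governed by its smallest term, and a significant interval is a long run of observations above some level. Such distributions approach the constant $\log4$; see Section~\ref{sec:opt}.

\subsection{Remarks}
Continuity of $F$ is used only in Theorem~\ref{thm:gumbel}. The other theorems include lattice data. When $t_\infty=0$, Theorem~\ref{thm:gumbel} says that $\PP_n$ is of larger order than $1/(n\log n)$, and we do not determine that order. The constants in Theorem~\ref{thm:vc} have not been optimized.

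\section{Notation and strategy of the proof}
We write $X_T=(X_i)_{i\in T}$ and $L=\log(1/\eps)$. The set $\cH_l=\{y:\bar F_l(y)\le\eps\}$ is an upper half-line. Thus $\{p_W\le\eps\}=\{S_W\in\cH_{|W|}\}$ is an increasing event, and its probability is at most $\eps$. The letters $C,c$ denote positive constants whose values may vary. They are absolute in Sections~\ref{sec:exch}--\ref{sec:sharp}, and may depend on the fixed parameters later on.

The proofs in~\cite{kw} rest on exact large deviation asymptotics, which are not available in our generality. We proceed in three steps.

\medskip\noindent\textsc{Step 1.} We show that windows which differ in a fraction $c/L$ of their sites behave, up to a constant factor, like one window (Section~\ref{sec:vc}). The scale $1/L$ also appears in the work of Keller and Klein~\cite{kk} on the noise stability of biased halfspaces in the discrete cube. This step proves Theorem~\ref{thm:vc} and leads to Theorem~\ref{thm:inv}. For intervals it leaves only the lengths of order $L$.

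\medskip\noindent\textsc{Step 2.} Inside a significant interval of length $aL$, a few observations look like a mixture of i.i.d.\ samples, as in the finite de Finetti theorem~\cite{df}. The mixture could change from one length to the next. We prove that for most lengths it does not (Lemma~\ref{lem:rigid}). A local computation then gives a Pickands-type constant, which is at most $1-e^{-1/a}$. Theorem~\ref{thm:sharp} follows because $\int_0^\infty(1-e^{-1/a})^2da=\log4$.

\medskip\noindent\textsc{Step 3.} For a fixed distribution the mixture is a single exponential tilt, as in the conditional limit theorem of Csisz\'ar~\cite{csiszar}. We then apply the double sum method of Pickands~\cite{pickands}, following its use in~\cite{kw}, to obtain Theorem~\ref{thm:gumbel}.

\section{Results on exchangeable sampling}\label{sec:exch}
Both models are exchangeable. They are also \emph{negatively associated}~\cite{jp}: increasing functions of disjoint sets of coordinates have non-positive covariance. Let $\zeta_1,\ldots,\zeta_J\in[0,1]$ be functions of disjoint sets of coordinates, all increasing or all decreasing, with common mean $\alpha$. Negative association and Hoeffding's lemma~\cite{hoeffding} show that their average satisfies
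\begin{equation}\label{eq:hoeff}
\E e^{\lambda(\bar\zeta-\alpha)}\le e^{\lambda^2/(8J)},\qquad\lambda\in\R .
\end{equation}

\begin{lemma}\label{lem:weak}
Let $T\subset W\subset\Omega$ and $J\in\{1,2,\ldots\}$. Let $E$ be an event determined by $X_W$ with $\P[E]\ge\eps$, and let $G$ be an increasing or decreasing event determined by $X_T$. Then
$$
\P[G\mid E]\ge\P[G]-\sqrt{L/(2J)}
$$
in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] $E$ is invariant under permutations of $W$, and $|W|\ge J|T|$;
\item[\textup{(ii)}] $E$ and $G$ are increasing, and $N-|W|\ge J|T|$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a random variable $\bar\zeta$ satisfies \eqref{eq:hoeff}. Jensen's inequality gives $\lambda\E[\alpha-\bar\zeta\mid E]\le L+\lambda^2/(8J)$ for $\lambda>0$. Optimizing over $\lambda$, we get
\begin{equation}\label{eq:cond}
\E[\bar\zeta\mid E]\ge\alpha-\sqrt{L/(2J)} .
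\end{equation}
Take disjoint copies $T_1=T,T_2,\ldots,T_J$ of $T$. Let $\bar\zeta$ be the fraction of them on which the corresponding copy of $G$ occurs. In case (i) place the copies inside $W$. Then $\P[G\mid E]=\E[\bar\zeta\mid E]$, and \eqref{eq:cond} applies.

In case (ii) place $T_2,\ldots,T_J$ outside $W$ and regard the copies as the rows of an array. Let $\mathcal G$ be generated by the unordered values in each column and by all observations outside the array. Given $\mathcal G$, the variables $X_i$, $i\in T$, are independent, each being a uniform pick from its column. Harris' inequality~\cite{harris} gives $\P[G\cap E\mid\mathcal G]\ge\P[G\mid\mathcal G]\,\P[E\mid\mathcal G]$. Hence $\P[G\mid E]\ge\E[\,\P[G\mid\mathcal G]\mid E]$. Finally, $\P[G\mid\mathcal G]=\E[\bar\zeta\mid\mathcal G]$ satisfies \eqref{eq:hoeff} by Jensen's inequality, so \eqref{eq:cond} applies to it.
\end{proof}

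The next lemma is trivial in model (I).

\begin{lemma}\label{lem:kolm}
Let $T,T'$ be disjoint with $|T|=|T'|\le N/4$. Consider the sum over $j$ sites of $T'$, and let $d_j$ be the Kolmogorov distance between its law and its conditional law given $X_T$. Then $\E\max_{j\le|T|}d_j\le C(|T|/N)^{1/3}$.
\end{lemma}
\begin{proof}
For $1\le2^r\le|T|$ choose $J_r=\lfloor N/2^{r+1}\rfloor$ disjoint blocks of $2^r$ sites outside $T\cup T'$. Let $\nu_r$ be the law of a block sum, and let $\delta_r$ be its Kolmogorov distance from the empirical law of the $J_r$ block sums. By negative association, the empirical frequency of any half-line has variance at most $1/(4J_r)$. Using the open and closed half-lines that end at the $k$-quantiles of $\nu_r$, we obtain $\E\delta_r\le1/k+\sqrt{k/(2J_r)}$ for every $k$. Thus $\E\delta_r\le CJ_r^{-1/3}$, and $\delta=\sum_r\delta_r$ satisfies $\E\delta\le C(|T|/N)^{1/3}$.

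Split the $j$ sites into pieces whose sizes are distinct powers of $2$. Take a piece of size $2^r$, and let $\mathcal F$ be generated by $X_T$ and the preceding pieces. By exchangeability, the conditional law of its sum given $\mathcal F$ is the conditional expectation of the empirical law above. It is therefore within $\E[\delta_r\mid\mathcal F]$ of $\nu_r$. Replace the sums over the pieces, from the last to the first, by independent variables with laws $\nu_r$. Convolution does not increase the Kolmogorov distance. So the conditional law of the total given $X_T$ is within $\E[\delta\mid X_T]$ of a non-random law, and its unconditional law is within $\E\delta$ of the same law. Hence $d_j\le\E[\delta\mid X_T]+\E\delta$ for all $j$.
\end{proof}

\section{Proof for general windows}\label{sec:vc}
In this section we prove Theorem~\ref{thm:vc}. The idea is to complete a significant window, whichever it may be, to one fixed set by adding sites whose sum is not too small. Put $\gamma=2^{-7}$ and
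$$
q_j=\min\{y:\P[S_W\le y]\ge\gamma\},\qquad|W|=j .
$$
Then $\P[S_W<q_j]\le\gamma\le\P[S_W\le q_j]$.

\subsection{The boundary layer}
\begin{lemma}\label{lem:layer}
There are absolute integers $K_0,J_0$ with the following property. Let $\Delta,R\subset\Omega$ be disjoint and non-empty, with $|R|=K_0V|\Delta|$ and $N\ge J_0|\Delta\cup R|$. Let $\mathcal A$ be a family of subsets of $\Delta$ of VC dimension at most $V$. Then the event
$$
G=\{S_{\Gamma\cup R}\ge q_{|\Gamma\cup R|}\text{ for all }\Gamma\in\mathcal A\}
$$
has probability at least $\gamma$.
\end{lemma}
\begin{proof}
Let $T=\Delta\cup R$, and let $(X_i')_{i\in T}$ be the observations on a disjoint copy of $T$. The vector $Y_i=X_i-X_i'$, $i\in T$, is exchangeable, and its law is invariant under sign changes. Write $Y(\Gamma)=\sum_{i\in\Gamma}Y_i$ and $\|Y\|_\Gamma^2=\sum_{i\in\Gamma}Y_i^2$.

Condition on $(|Y_i|)_{i\in T}$. Dudley's entropy bound and the uniform covering bound for VC classes~\cite[Cor.~2.2.8, Thm.~2.6.4]{vw} show that $\max_{\Gamma\in\mathcal A}|Y(\Gamma)|$ has conditional mean at most $C_0\sqrt V\|Y\|_\Delta$, with $C_0$ absolute. So it is at most $2C_0\sqrt V\|Y\|_\Delta$ with conditional probability at least $1/2$. Independently of this, $Y(R)\ge\|Y\|_R/2$ with conditional probability at least $3/32$, by the Paley--Zygmund inequality.

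Put $K=K_0V$. By exchangeability and Markov's inequality, with probability at least $1/2$ we have $\|Y\|_\Delta^2\le2\|Y\|_T^2/(K+1)$, that is, $\|Y\|_R^2\ge(K-1)\|Y\|_\Delta^2/2$. If $K_0\ge32C_0^2+1$, it follows that
$$
G'=\{Y(\Gamma\cup R)\ge0\text{ for all }\Gamma\in\mathcal A\}
$$
has probability at least $3/128=3\gamma$.

When $G$ fails, choose a violating set $\Gamma$ as a function of $X_T$. On $G'\setminus G$, the sum of the $X_i'$ over $\Gamma\cup R$ is smaller than $q_{|\Gamma\cup R|}$. By Lemma~\ref{lem:kolm}, $\P[G'\setminus G]\le\gamma+CJ_0^{-1/3}\le2\gamma$ if $J_0$ is large. Hence $\P[G]\ge\gamma$.
\end{proof}

\subsection{Local probability}
By the union bound it suffices to treat a family $\cW$ covered by one bracket $(B,B^+)$ of width $c/(V\log(e/\eps))$. Let $E=\{\min_{W\in\cW}p_W\le\eps\}$ and $\Delta=B^+\setminus B$. We must show that $\P[E]\le2^{16}\eps$. We may assume that $\Delta\ne\varnothing$ and $\P[E]\ge\eps$. We may also assume that $N\ge2|B|$: this is our convention in model (P), and in model (I) we can add sites.

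Let $J=\max(J_0,\lceil2L/\gamma^2\rceil)$. If $c$ is small, then $|B|\ge(J+1)(K_0V+1)|\Delta|$. Choose a set $R$ of $K_0V|\Delta|$ sites outside $B^+$, and put $T=\Delta\cup R$ and $W^*=B\cup T$. Both $|W^*|$ and $N-|W^*|$ are at least $J|T|$. Lemma~\ref{lem:layer}, applied to $\mathcal A=\{B^+\setminus W:W\in\cW\}$, shows that
$$
G=\{S_{W^*\setminus W}\ge q_{|W^*\setminus W|}\text{ for all }W\in\cW\}
$$
has probability at least $\gamma$. By Lemma~\ref{lem:weak}(ii), $\P[E\cap G]\ge\gamma\P[E]/2$.

Let $W_0\in\cW$ be such that the half-line $\cH_{|W|}+q_{|W^*\setminus W|}$ is largest for $W=W_0$, and write $q=q_{|W^*\setminus W_0|}$. Then
$$
E\cap G\subset E^*:=\{S_{W^*}\in\cH_{|W_0|}+q\},\qquad
E^*\cap\{S_{W^*\setminus W_0}\le q\}\subset\{p_{W_0}\le\eps\}.
$$
If $\P[E^*]\ge\eps$, Lemma~\ref{lem:weak}(i) gives $\P[S_{W^*\setminus W_0}\le q\mid E^*]\ge\gamma/2$. So in any case $\P[E^*]\le2\eps/\gamma$. Therefore $\P[E]\le4\eps/\gamma^2=2^{16}\eps$, which proves Theorem~\ref{thm:vc}.

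\section{Proof of the universal bound}\label{sec:sharp}
Here we prove the inequality in Theorem~\ref{thm:sharp}. Throughout, $\Omega=\{1,\ldots,n\}$ and $n\to\infty$, possibly along a subsequence, with $L\to\infty$ and $L=o(n)$. We mostly suppress the dependence on $n$.

\subsection{Non-optimal lengths}
\begin{lemma}\label{lem:nonopt}
For $l\ge1$ and $\delta\le1$, the intervals with length in $[l,2l)$ can be covered by $Cn/(\delta^2l)$ brackets of width $\delta$. For $A\ge1$ and $L\ge1$,
$$
\P\big[p_I\le\eps\text{ for some interval }I\text{ with }|I|\notin[L/A,AL]\big]\le Cn\eps L/A .
$$
\end{lemma}
\begin{proof}
Cut $\Omega$ into segments of length $r=\lceil\delta l/4\rceil$, and classify the intervals by the segments containing their two endpoints. There are at most $Cnl/r^2$ classes. The union and the intersection of a class differ by at most $2(r-1)\le\delta l/2$ sites, so they form a bracket of width $\delta$. By Theorem~\ref{thm:vc}, the lengths in $[l,2l)$ contribute at most $Cn\eps L^2/l$. Sum this over $l=2^kAL$, $k\ge0$. For the lengths below $L/A$ use the union bound.
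\end{proof}

\subsection{Individual probability}
We represent the observations as $X_i=g_n(U_i)$ with $g_n$ non-decreasing. In model (I), $g_n$ is the quantile function of $F$ and the $U_i$ are i.i.d.\ uniform on $[0,1]$. In model (P), $g_n(u)=x_{\lceil nu\rceil}$, and the $U_i$ are i.i.d.\ uniform conditioned to lie in distinct \emph{cells} $((r-1)/n,r/n]$. In both cases $(U_i)$ is exchangeable and negatively associated, and it has the following properties.
\begin{itemize}
\item[(U1)] Given $o(n)$ of the $U_i$, the law of any fixed number of the others is within $o(1)$ of Lebesgue measure in total variation, uniformly in the condition.
\item[(U2)] Any $l=o(n)$ of the $U_i$ have joint density at most $(1-l/n)^{-l}=e^{o(l)}$.
\end{itemize}

To break ties, order $\R^2$ lexicographically. For a tuple $w=(w_1,\ldots,w_j)$ put $\xi(w)=(\sum g_n(w_i),\sum w_i)$. The second coordinate of $\xi(U_I)$ has a density, so there are $y_l\in\R^2$ for which the events
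$$
E_I=\{\xi(U_I)\ge y_{|I|}\}
$$
have probability exactly $\eps$. They are increasing in $U_I$, and $\{p_I\le\eps\}\subset E_I$ almost surely. For a set $B$ and a tuple $w$ of length $j\ge0$, let
$$
E_B(w)=\{\xi(U_B)+\xi(w)\ge y_{|B|+j}\}.
$$
This event increases with $w$. The key fact is that, for fixed $B$, any two of the events $E_B(w)$ are \emph{nested}, even if the tuples have different lengths.

Let $\mu_I$ be the empirical measure of $U_I$, and let $\pi_l$ be the law of $\mu_I$ given $E_I$, where $|I|=l$. All spaces of probability measures carry the weak topology and are compact. We call $(\rho_k)_{k\in\Z}$ a \emph{limit family} if, for some integers $l=l_n$,
$$
l/L\to a\in(0,\infty)\qquad\text{and}\qquad\pi_{l+k}\to\rho_k\ \text{ for every }k\in\Z .
$$
Let $\cK_a$ be the set of non-decreasing, right-continuous probability densities $\Lambda$ on $(0,1)$ with $\int\Lambda\log\Lambda\le1/a$. We identify densities with measures, so that $\cK_a$ is compact. Convergence in $\cK_a$ implies pointwise convergence at the continuity points of the limit. For a tuple we write $\Lambda(w)=\prod_i\Lambda(w_i)$, the empty product being $1$.

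\begin{lemma}\label{lem:ratio}
In a limit family every $\rho_k$ is concentrated on $\cK_a$. There is a set $D\subset(0,1)$ with countable complement such that, for $b\in\Z$, $|B|=l+b$, $j\ge0$, $w\in D^j$ and continuous $f$,
\begin{equation}\label{eq:ratio}
\eps^{-1}\E[f(\mu_B);E_B(w)]\to\int f(\Lambda)\Lambda(w)\,\rho_{b+j}(d\Lambda).
\end{equation}
Consequently, for $w\in D^j$ and $w'\in D^{j'}$,
\begin{equation}\label{eq:chain}
\text{one of the measures }\Lambda(w)\rho_{b+j}(d\Lambda),\ \Lambda(w')\rho_{b+j'}(d\Lambda)\text{ is at least the other.}
\end{equation}
\end{lemma}
\begin{proof}
We have $\eps=e^{-l/a+o(l)}$. By (U2) and the upper bound in Sanov's theorem~\cite{dz}, $\rho_k$ is concentrated on measures $\lambda$ whose entropy relative to Lebesgue measure is at most $1/a$. In particular, these have no atoms.

Let $T$ be a set of $j$ sites outside $B$, and let $I=B\cup T$. Given $E_I$ and $\mu_I$, the vector $U_T$ is a sample without replacement from the atoms of $\mu_I$. Also, $\mu_B$ and $\mu_I$ differ by $o(1)$ in total variation. So for every box $Q\subset[0,1]^j$,
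\begin{equation}\label{eq:box}
\eps^{-1}\E[f(\mu_B);E_I,U_T\in Q]\to\int f(\lambda)\lambda^{\otimes j}(Q)\,\rho_{b+j}(d\lambda).
\end{equation}
Take $f\ge0$, $Q^-=\prod[w_i-h,w_i]$ and $Q^+=\prod[w_i,w_i+h]$. If $U_T\in Q^-$, then $E_I$ implies $E_B(w)$. If $U_T\in Q^+$, then $E_B(w)$ implies $E_I$. By (U1) and \eqref{eq:box}, every limit point of the left-hand side of \eqref{eq:ratio} is
$$
\text{at least }\ h^{-j}\!\int f(\lambda)\lambda^{\otimes j}(Q^-)\,d\rho_{b+j}
\quad\text{and at most }\ h^{-j}\!\int f(\lambda)\lambda^{\otimes j}(Q^+)\,d\rho_{b+j}.
$$
For $j=1$ this shows that $\rho_k$-almost every $\lambda$ satisfies $\lambda[w-h,w]\le\lambda[w,w+h]$ for all admissible rational $w,h$. The distribution function of $\lambda$ is then convex, so $\lambda\in\cK_a$.

Note that $\Lambda(u)\le1/(1-u)$ on $\cK_a$. Let $D$ be the set of common continuity points of the non-decreasing functions $u\mapsto\int\Lambda(u)\rho_k(d\Lambda)$, $k\in\Z$. At a point of $D$, $\rho_k$-almost every $\Lambda$ is continuous. Letting $h\to0$ gives \eqref{eq:ratio}. Finally, $E_B(w)$ and $E_B(w')$ are nested in the same direction for infinitely many $n$, which gives \eqref{eq:chain}.
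\end{proof}

\subsection{Rigidity}
Call a limit family \emph{recurrent} if each $\rho_k$ is a subsequential limit of $\rho_i$ as $i\to-\infty$.

\begin{lemma}\label{lem:rigid}
In a recurrent limit family, $\rho_k$ does not depend on $k$.
\end{lemma}
\begin{proof}
\emph{The supports coincide.} If $\rho_k\le\Lambda(u)\rho_{k+1}$ for some $u\in D$, then $\supp\rho_k\subset\supp\rho_{k+1}$. Otherwise \eqref{eq:chain} gives $\Lambda(u)\rho_{k+1}\le\rho_k$ for all $u\in D$. Integrating over $u$, we get $\rho_{k+1}\le\rho_k$, and these probability measures are equal. So the supports increase with $k$. By recurrence they are all equal to one set $\Sigma$.

\emph{Two elements of $\Sigma$ never order tuples in opposite ways.} Let $\Lambda_1,\Lambda_2\in\Sigma$, and let $D'\subset D$ consist of their common continuity points. We claim that there are no tuples $w,w'$ over $D'$, of any lengths $j,j'\ge0$, with
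\begin{equation}\label{eq:opposite}
\Lambda_1(w)<\Lambda_1(w'),\qquad\Lambda_2(w)>\Lambda_2(w').
\end{equation}
Otherwise there are open neighborhoods $O_i$ of $\Lambda_i$ in $\cK_a$ and numbers $0<\alpha_i<\beta_i$ such that
$$
\Lambda(w)\le\alpha_1<\beta_1\le\Lambda(w')\ \text{ on }O_1,\qquad
\Lambda(w')\le\alpha_2<\beta_2\le\Lambda(w)\ \text{ on }O_2 .
$$
By recurrence, for some $\eta>0$ there are infinitely many $k$ with $\rho_k(O_1),\rho_k(O_2)\ge\eta$. Among them we can find $k,k'$ with $k-k'=r(j-j')$ and $r$ arbitrarily large. Indeed, take $k=k'$ if $j=j'$, and otherwise use a residue class modulo $|j-j'|$ containing infinitely many of them. Apply \eqref{eq:chain} to the tuples $w,w'$ repeated $r$ times. It says that $\nu=\Lambda(w)^r\rho_k$ and $\nu'=\Lambda(w')^r\rho_{k'}$ are comparable. But for large $r$,
$$
\nu(O_1)\le\alpha_1^r<\eta\beta_1^r\le\nu'(O_1),\qquad
\nu'(O_2)\le\alpha_2^r<\eta\beta_2^r\le\nu(O_2),
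$$
a contradiction.

\emph{The set $\Sigma$ has at most one non-constant element.} Suppose that $\Lambda_1,\Lambda_2$ are both non-constant. Then $\Lambda_1(v),\Lambda_2(v)>1$ for some $v\in D'$ near $1$. If $\Lambda_1(u)=0<\Lambda_2(u)$ for some $u\in D'$, then a long tuple $w=(u,v,\ldots,v)$ and the empty tuple $w'$ satisfy \eqref{eq:opposite}. By symmetry, $\Lambda_1$ and $\Lambda_2$ have the same zeros in $D'$. For the remaining $u\in D'$ consider the vectors $(\log\Lambda_1(u),\log\Lambda_2(u))$. Since \eqref{eq:opposite} is impossible, the additive group they generate avoids the quadrant $(-\infty,0)\times(0,\infty)$. A lattice of rank two meets this quadrant, so the group lies on a line. Hence $\Lambda_2=\Lambda_1^\theta$ almost everywhere for some $\theta>0$, and we may assume $\theta\ge1$. If $\theta>1$, Jensen's inequality gives $\int\Lambda_2>1$. So $\Lambda_1=\Lambda_2$.

\emph{Conclusion.} If $\Sigma$ is a single point, we are done. Otherwise $\Sigma=\{1,\Lambda_1\}$, and $\rho_k$ gives mass $c_k\in(0,1)$ to the constant density $1$. Choose $v,v'\in D$ with $\Lambda_1(v)>1>\Lambda_1(v')$. Given $k,k'$, take $w=(v,\ldots,v)$ and $w'=(v',\ldots,v')$ of large lengths $j,j'$ with $j-j'=k-k'$. The measure $\Lambda(w)\rho_k$ has more mass at $\Lambda_1$ than $\Lambda(w')\rho_{k'}$. By \eqref{eq:chain} it has at least as much mass at $1$, that is, $c_k\ge c_{k'}$. By symmetry, $c_k=c_{k'}$.
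\end{proof}

\subsection{Local probability}
Fix an integer $m\ge2$. The \emph{square} with base interval $B$ consists of the $m^2$ intervals obtained by adding $k_1$ sites on the left of $B$ and $k_2$ sites on the right, $0\le k_1,k_2<m$. Let $Q_m(l)$ be the probability that $E_I$ occurs for some $I$ in a square with $|B|=l$. Clearly $Q_m(l)\le m^2\eps$. For a density $\Lambda$ and independent uniform variables $V_1,V_2,\ldots$ put
$$
\Pi_k=\Lambda(V_1)\cdots\Lambda(V_k),\qquad\Pi_m^*=\max_{0\le k<m}\Pi_k,\qquad H_m(\Lambda)=\E\Pi_m^*\le m .
$$

\begin{lemma}\label{lem:local}
If $\rho_k=\rho$ for all $k$ in a limit family, then $Q_m(l)/\eps$ converges to a limit which is at most $\int H_m(\Lambda)^2\rho(d\Lambda)$. Equality holds if $\rho$ is a point mass.
\end{lemma}
\begin{proof}
Let $T$ be the set of the $2m-2$ added sites. For $w\in(0,1)^T$ and $I$ in the square, let $w^I$ be the restriction of $w$ to $I\setminus B$, and let $G(w)=\bigcup_IE_B(w^I)$. Then $Q_m(l)$ is the probability that $G(w)$ occurs for $w=U_T$. The events in the union are nested, so for $w\in D^T$ Lemma~\ref{lem:ratio} gives
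$$
\eps^{-1}\P[G(w)]=\max_I\eps^{-1}\P[E_B(w^I)]\to\Psi(w):=\max_I\int\Lambda(w^I)\,\rho(d\Lambda).
$$
Cut a closed cube inside $(0,1)^T$ into equal small cubes with vertices in $D^T$. On each of them, bound $G(U_T)$ by its values at the lowest and the highest vertex, and use (U1). The contribution of the large cube to $Q_m(l)/\eps$ is then asymptotically between a lower and an upper Riemann sum of $\Psi$. Since $\Psi$ is monotone, both sums converge to its integral as the mesh tends to $0$. By \eqref{eq:box} and (U1), the upper limit of $\P[U_T\notin\text{cube}\mid E_I]$ tends to $0$ for each $I$ as the cube exhausts $(0,1)^T$. Therefore $Q_m(l)/\eps\to\int\Psi(w)\,dw$. Moving the maximum inside the integral over $\rho$ gives the upper bound, because $\int\max_I\Lambda(w^I)\,dw=H_m(\Lambda)^2$. For a point mass nothing is lost.
\end{proof}

\subsection{Pickands-type constant}
\begin{lemma}\label{lem:pickands}
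Let $\Lambda$ be a density with $r=\int\Lambda\log\Lambda<\infty$, and let $V_0$ be a further independent uniform variable. Then
$$
H(\Lambda):=\lim_{m\to\infty}\frac{H_m(\Lambda)}m=\E\big(1-\Lambda(V_0)\Pi^*_\infty\big)_+\le1-e^{-r}.
$$
If $\Lambda$ is positive and non-constant, then $H(\Lambda)=\exp\{-\sum_{k\ge1}k^{-1}\E\min(1,\Pi_k)\}>0$.
\end{lemma}
\begin{proof}
The sequence $\Pi_k$ is a non-negative martingale, so $\P[\Pi_\infty^*>y]\le1/y$. The variable $\Pi_{m+1}^*$ has the law of $\max(1,\Lambda(V_0)\Pi_m^*)$. Hence $H_{m+1}-H_m=\E(1-\Lambda(V_0)\Pi_m^*)_+$, which gives the limit.

Let $\tilde\E$ be the expectation under which the $V_i$ have density $\Lambda$, and let $Y_k=\log(\Pi_{k+1}^*/\Pi_k^*)$. Then $\Pi_{k+1}^*-\Pi_k^*=\Pi_k(1-e^{-Y_k})$. By Jensen's inequality,
$$
\frac{H_{m+1}-1}m=\frac1m\sum_{k=1}^m\tilde\E(1-e^{-Y_k})\le1-\exp\Big\{-\frac1m\tilde\E\log\Pi_{m+1}^*\Big\}.
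$$
Under $\tilde\E$, the sequence $\log\Pi_k$ is a random walk with integrable steps of mean $r\ge0$. The strong law and uniform integrability give $m^{-1}\tilde\E\log\Pi_{m+1}^*\to r$. This proves the inequality.

The last formula is obtained as in~\cite{kw}. Spitzer's identity~\cite{spitzer} states that
$$
\sum_{m\ge0}z^mH_{m+1}=\exp\Big\{\sum_{k\ge1}\frac{z^k}k\,\E\max(1,\Pi_k)\Big\},\qquad0<z<1 .
$$
Insert $\E\max(1,\Pi_k)=2-\E\min(1,\Pi_k)$, multiply by $(1-z)^2$ and let $z\uparrow1$. The resulting series converges because $\E\min(1,\Pi_k)\le(\int\sqrt\Lambda)^k$.
\end{proof}

\subsection{Global probability}\label{sec:glob5}
Pass to a subsequence along which the upper limit in Theorem~\ref{thm:sharp} is a limit, and fix $A>1$. Identify intervals with their pairs of endpoints. The squares form $m^2$ tilings of $\Z^2$, which are translates of each other. Apply the union bound to each tiling and take the average. Squares that protrude from $\Omega$ cause no difficulty, by exchangeability. Together with Lemma~\ref{lem:nonopt} we obtain
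\begin{equation}\label{eq:tiling}
\frac{\P[\PP_n\le\eps]}{n\eps L}\le\frac1L\sum_{L/A\le l\le AL}\frac{Q_m(l)}{m^2\eps}+\frac CA+o(1).
\end{equation}

Now choose $l$ uniformly at random among the integers in $[L/A,AL]$. Consider the random element $(l/L,(\pi_{l+k})_{k\in\Z})$ of a compact metrizable space, with $\pi_i$ defined arbitrarily for $i\notin\{1,\ldots,n\}$. Along a further subsequence it converges in distribution to some $(a,(\rho_k)_{k\in\Z})$. Here $a$ is uniform on $[1/A,A]$. The sequence $(\rho_k)$ is stationary, because replacing $l$ by $l+1$ changes its law by $o(1)$ in total variation. By Skorokhod's theorem we may assume that the convergence is almost sure, so that $(\rho_k)$ is almost surely a limit family. By Poincar\'e's recurrence theorem it is almost surely recurrent. Lemma~\ref{lem:rigid} gives $\rho_k=\rho_0$ for all $k$.

By Lemma~\ref{lem:local} and bounded convergence, the limit of the left-hand side of \eqref{eq:tiling} is at most
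\begin{equation}\label{eq:final}
\Big(A-\frac1A\Big)\,\E\int\frac{H_m(\Lambda)^2}{m^2}\,\rho_0(d\Lambda)+\frac CA
\end{equation}
for every $m$. Let $m\to\infty$. Since $\rho_0$ is concentrated on $\cK_a$, Lemma~\ref{lem:pickands} bounds the limit of the first term by
$$
\int_0^\infty(1-e^{-1/a})^2da=\int_0^\infty\frac{(1-e^{-r})^2}{r^2}\,dr=2\int_0^\infty\frac{e^{-r}-e^{-2r}}r\,dr=\log4 .
$$
Letting $A\to\infty$ proves the inequality in Theorem~\ref{thm:sharp}.

\section{Proof of the Gumbel limit}
We keep the notation of Section~\ref{sec:sharp} with $\eps=x/(n\log n)$, so that $L\sim\log n$ and $n\eps L\to x$. Let $g$ be the quantile function of $F$. It is strictly increasing because $F$ is continuous. For exact $p$-values, $g_n=g$. For permutation $p$-values we condition on the order statistics. Almost surely these are distinct, and
\begin{equation}\label{eq:hyp}
g_n\to g\text{ at the continuity points of }g,\qquad\int_0^1e^{tg_n}\to e^{\varphi(t)}\text{ whenever }t\ge0,\ \varphi(t)<\infty,
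\end{equation}
by the strong law and convexity in $t$. The ranks correspond to $x_i=i/n$, and \eqref{eq:hyp} holds for them with the uniform distribution. It therefore suffices to prove \eqref{eq:gumbel} in model (I), and in model (P) for distinct numbers satisfying \eqref{eq:hyp}. Until Section~\ref{sec:heavy} we assume that $t_\infty>0$.

\subsection{Individual probability}\label{sec:ind6}
Let $\Lambda_t=e^{tg-\varphi(t)}$, so that $\kappa(t)=\int\Lambda_t\log\Lambda_t$. If $t_\infty=\infty$, then $\Lambda_t$ concentrates at $1$ as $t\to\infty$, and $\kappa$ is unbounded. So if $\kappa$ is bounded, then $t_\infty<\infty$, and $(\varphi(t)/t)'=\kappa(t)/t^2$ shows that $\varphi(t_\infty)<\infty$. Thus $\Lambda_{t(a)}$ is always defined. By Lemma~\ref{lem:pickands},
$$
\Theta(F)=\int_0^\infty H(\Lambda_{t(a)})^2\,da\in(0,\log4].
$$

\begin{lemma}\label{lem:tilt}
Let $|I|=l$, $l/L\to a\in(0,\infty)$ and $t=t(a)$. For measurable $f:[0,1]\to[0,1]$ and $\eta>0$,
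$$
\limsup_{n\to\infty}\frac1l\log\P\Big[\Big|\int f\,d\mu_I-\int f\Lambda_t\Big|>\eta\ \Big|\ E_I\Big]\le-2\eta^2 .
$$
In particular, $\pi_l$ converges to the point mass at $\Lambda_t$.
\end{lemma}
\begin{proof}
Define $s$ by $ts-\varphi(t)=1/a$. Either $s=\varphi'(t)$, or $t=t_\infty$ and $s\ge\varphi'(t-)$. In both cases $\sup_{\theta\ge0}(\theta s-\varphi(\theta))=1/a$. Let $s'<s$. Since $\varphi(0+)=0$, we have $\sup_{\theta\ge0}(\theta s'-\varphi(\theta))<1/a$. By Cram\'er's theorem on the real line, which needs no moment assumption~\cite[Sec.~2.2.1]{dz}, this supremum is the exponential rate of $\P[S_j>s'j]$ for i.i.d.\ variables with law $F$. So there are a fixed $j$ and $\vartheta>e^{-j/a}$ for which that probability exceeds $\vartheta$.

Cut $I$ into groups of $j$ sites. By (U1) and \eqref{eq:hyp}, for large $n$ each group has sum larger than $s'j$ with conditional probability at least $\vartheta$, given the preceding groups. On the fewer than $j$ remaining sites require $U_i>1/2$. We obtain $\P[S_I\ge s'l-C]\ge c\vartheta^{l/j}>\eps$ for large $n$. Hence $E_I\subset\{S_I\ge s'l-C\}$. As $s'<s$ was arbitrary, $S_I\ge sl-o(l)$ on $E_I$.

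Let $\tilde\P$ make the $U_i$, $i\in I$, independent with density proportional to $e^{tg_n}$. By (U2) and \eqref{eq:hyp}, every event $G$ determined by $U_I$ satisfies
$$
\P[E_I\cap G]\le e^{l(\varphi(t)-ts)+o(l)}\,\tilde\P[G]=\eps\,e^{o(l)}\,\tilde\P[G].
$$
The tilted density converges to $\Lambda_t$ in $L^1$ by Scheff\'e's lemma. Hoeffding's inequality under $\tilde\P$ finishes the proof.
\end{proof}

\subsection{Estimating the double sum}
Fix $A>1$ and call an interval \emph{admissible} if its length lies in $[L/A,AL]$. Let $\bar U_I$ be the average of the $U_i$ over $I$. The mean of $\Lambda_t$ increases strictly with $t$. So there is $\eta>0$ such that it is at least $\frac12+3\eta$ for $t=t(a)$, $a\le A$. By Lemma~\ref{lem:tilt} and a subsequence argument, for large $n$ and all admissible $I$,
\begin{equation}\label{eq:mean}
\P[\bar U_I<\tfrac12+2\eta\mid E_I]\le e^{-cL}.
\end{equation}

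\begin{lemma}\label{lem:double}
For large $n$ and admissible $I\ne I'$, we have $\P[E_I\cap E_{I'}]\le3\eps\,e^{-c|I\triangle I'|}$.
\end{lemma}
\begin{proof}
We may assume that $j=|I\setminus I'|\ge|I\triangle I'|/2$. The probability is at most
$$
\P[E_{I'},\,\bar U_{I\setminus I'}>\tfrac12+\eta]+\P[E_I,\,\bar U_{I\setminus I'}\le\tfrac12+\eta].
$$
By negative association and \eqref{eq:hoeff}, the first term is at most $\eps e^{-2\eta^2j}$. Given $E_I$ and $\mu_I$, the vector $U_{I\setminus I'}$ is a sample without replacement from the atoms of $\mu_I$. By \eqref{eq:mean} and \eqref{eq:hoeff}, the second term is at most $\eps(e^{-cL}+e^{-2\eta^2j})$. It remains to note that $j\le AL$.
\end{proof}

Let $M=\lceil L^2\rceil$, and let $\cB$ be the event that $E_I$ occurs for some admissible $I\subset\{1,\ldots,M\}$.

\begin{lemma}\label{lem:block}
We have $\P[\cB]\sim M\eps L\,\Theta_A$, where $\Theta_A=\int_{1/A}^AH(\Lambda_{t(a)})^2da$.
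\end{lemma}
\begin{proof}
Apply the two Bonferroni inequalities to each of the $m^2$ tilings of Section~\ref{sec:glob5}, and average. In the upper bound use the squares that meet our family of intervals, and in the lower bound those contained in it. By Lemmas~\ref{lem:local} and~\ref{lem:tilt} and bounded convergence, both averaged single sums are
$$
\frac M{m^2}\sum_{L/A\le l\le AL}Q_m(l)+o(M\eps L)=M\eps L\left(\int_{1/A}^A\frac{H_m(\Lambda_{t(a)})^2}{m^2}\,da+o(1)\right).
$$
The double sum is at most the sum of $\P[E_I\cap E_{I'}]$ over pairs lying in different squares. By Lemma~\ref{lem:double}, disjoint pairs contribute at most $3M^4\eps e^{-cL}=o(\eps)$. If $I,I'$ overlap and their endpoints differ by $v\in\Z^2$, then $|I\triangle I'|=\|v\|_1$. Such a pair is separated by a fraction at most $\|v\|_1/m$ of the tilings. So overlapping pairs contribute on average at most
$$
AML\sum_{v\in\Z^2}\frac{\|v\|_1}m\,3\eps e^{-c\|v\|_1}\le\frac{CM\eps L}m .
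$$
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Global probability}
Cut $\Omega$ into $k=\lfloor n/M\rfloor$ blocks of length $M$ and a remainder. Let $\cB_1,\ldots,\cB_k$ be the copies of $\cB$ on the blocks, and let $\chi$ count those that occur. By Lemma~\ref{lem:block}, $\E\chi\to x\Theta_A$. Only $O(n)$ admissible intervals are not contained in a block, and their total probability is $O(n\eps)=o(1)$.

We claim that $\chi$ is asymptotically Poisson. In model (I) the blocks are independent, and this is clear. In model (P) the indicators of the $\cB_i$ are negatively associated. For such indicators the total variation distance between $\chi$ and the Poisson law with the same mean is at most $\E\chi-\Var\chi$; see~\cite[Ch.~2]{bhj}. So it suffices to show that
\begin{equation}\label{eq:pair}
\P[\cB_1\cap\cB_2]\ge(1-o(1))\,\P[\cB]^2 .
\end{equation}
Let $\beta_r$ be the probability that $\cB$ occurs and one of $U_1,\ldots,U_M$ lies in the $r$-th cell. Two blocks have the law of two independent copies of one block, conditioned to use no common cell. Hence
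$$
\P[\cB_1\cap\cB_2]\ge\P[\cB]^2-\sum_r\beta_r^2\ge\P[\cB]^2-M\,\P[\cB]\max_r\beta_r .
$$
By (U2) and Hoeffding's inequality, the probability that a given $U_i$ lies in a given cell and that $\bar U_I\ge\frac12+2\eta$ is at most $n^{-1}e^{-cL}$, for admissible $I$. With \eqref{eq:mean} we get $\beta_r\le M^3(\eps+n^{-1})e^{-cL}=o(1/n)$. Since $\P[\cB]$ is of order $M/n$, this proves \eqref{eq:pair}. Thus the probability that no admissible $E_I$ occurs tends to $e^{-x\Theta_A}$.

It remains to undo the tie-breaking. Let $I$ be admissible, $|I|=l$, and let $y$ be the first coordinate of $y_l$. Then $E_I\setminus\{p_I\le\eps\}\subset\{S_I=y\}$, a null event in model (I). In model (P) put $\delta=e^{-2A}$. By (U2), the probability that $U_i>1-\delta$ for all $i\in I$ is $o(\eps)$. Next fix $i\in I$ and condition on $U_{I\setminus\{i\}}$. At most one cell for $U_i$ gives $S_I=y$, and its conditional probability is at most $2/n$. If this cell meets $[0,1-\delta]$, then $E_I$ has conditional probability at least $\delta/2$. So $\P[S_I=y,U_i\le1-\delta]\le4\eps/(\delta n)$. Summing over $i$ gives $\P[S_I=y]=o(\eps)$, uniformly over the $O(nL)$ admissible intervals. The total error is $o(1)$.

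By Lemma~\ref{lem:nonopt}, the other lengths contribute at most $Cx/A$, with $C$ absolute. Letting $A\to\infty$ proves \eqref{eq:gumbel} for $t_\infty>0$.

\subsection{The case without exponential moments}\label{sec:heavy}
Let $t_\infty=0$. Take a limit family and $\Lambda_1\in\supp\rho_0$. Let $D'\subset D$ consist of the common continuity points of $g$ and $\Lambda_1$. Suppose that tuples $w,w'$ over $D'$ have equal length and $\sum g(w_i)>\sum g(w_i')$. Then $E_B(w')\subset E_B(w)$ for large $n$. By \eqref{eq:ratio}, $\Lambda(w)\ge\Lambda(w')$ for $\rho_0$-almost all $\Lambda$, and hence for $\Lambda=\Lambda_1$.

Choose $v>v'$ in $D'$ with $\Lambda_1(v')>0$. Comparing long tuples $(u,v,\ldots,v)$ and $(v',\ldots,v')$ shows that $\Lambda_1(u)>0$ for every $u\in D'$. The vectors
$$
\big(g(u)-g(u'),\ \log\Lambda_1(u)-\log\Lambda_1(u')\big),\qquad u,u'\in D',
$$
generate a group that avoids an open quadrant, so they lie on a line. Thus $\Lambda_1$ is proportional to $e^{\theta g}$ for some $\theta\ge0$, and integrability forces $\theta=0$. So $\rho_0$ is the point mass at the constant density, for which $H_m=1$. Letting $m\to\infty$ and then $A\to\infty$ in \eqref{eq:final} gives $\P[\PP_n\le\eps]\to0$. This completes the proof of Theorem~\ref{thm:gumbel}.

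\subsection{Optimality of the constant $\log4$}\label{sec:opt}
Let $F_K$ have the quantile function $g(u)=-u^{-K}$. Then $t_\infty=\infty$, and $\Lambda_t(u)$ is proportional to $\exp\{-(b/u)^K\}$ with $b=t^{1/K}$. For fixed $b\in(0,1)$ and $K\to\infty$, this density converges boundedly to the uniform density on $(b,1)$, and its entropy tends to $-\log(1-b)$. Since $\kappa$ is increasing, $t(a)^{1/K}\to1-e^{-1/a}$. Therefore $\Lambda_{t(a)}(u)\to0$ for $u<1-e^{-1/a}$. The first formula of Lemma~\ref{lem:pickands} and the bound $\P[\Pi_\infty^*>y]\le1/y$ give $\liminf_KH(\Lambda_{t(a)})\ge1-e^{-1/a}$. By Fatou's lemma, $\Theta(F_K)\to\log4$.

For the distribution $F_K$ and $\eps_n=x/(n\log n)$, the ratio in Theorem~\ref{thm:sharp} tends to $(1-e^{-x\Theta(F_K)})/x$. This holds in model (I), and in model (P) for almost every sample from $F_K$. The limit is arbitrarily close to $\log4$ when $K$ is large and $x$ is small. This completes the proof of Theorem~\ref{thm:sharp}.

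\section{Proof of the invariance principle}
In this section the constants depend on $\cR$. For $k=1,2,\ldots$ let $\cW_{n,k}$ be the family of windows in $\cW_n$ with $e^{-k}N<|W|\le e^{1-k}N$.

\subsection{Counting brackets}
\begin{lemma}\label{lem:brackets}
For $\delta\in(0,1)$, we have $\cN(\cW_{n,k},\delta)\le Ce^k(k/\delta)^C$.
\end{lemma}
\begin{proof}
For boxes, fix dyadic ranges $[l_i,2l_i)$ for the side lengths. There are $O(k^d)$ choices, and $\prod l_i\ge ce^{-k}N$ for each. Products of the brackets of width $\delta/(2d)$ from Lemma~\ref{lem:nonopt} have width $\delta$. For each choice we need at most $C\delta^{-2d}e^k$ of them.

In the second case, each body contains a ball whose radius is at least $c$ times its diameter, by John's ellipsoid theorem. Put $s=(e^{-k}N)^{1/d}$; we may assume $s^d\ge1/e$. The bodies $nR$ that generate $\cW_{n,k}$ have diameter at most $Cs$. Split them into $O(e^k)$ groups, each lying in a cube of side $Cs$. Let $r=c_1\delta s$ with a small constant $c_1$. If $r<1$, the Sauer--Shelah lemma shows that a group generates at most $C\delta^{-C}$ windows, and each is its own bracket.

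If $r\ge1$, then $s$ is large and the diameters are also at least $cs$. Classify the bodies of a group by their traces on the grid $r\Z^d$. By the same lemma there are at most $C\delta^{-C}$ classes. Shrinking the inner ball of a body towards any of its points, we see that this point is within $Cr$ of a grid point of the body. So two bodies of one class are at Hausdorff distance at most $Cr$. By convexity, all bodies of a class agree outside the $Cr$-neighborhood of the boundary of one of them. This neighborhood contains at most $Crs^{d-1}\le\delta s^d/2$ sites if $c_1$ is small. Thus the intersection and the union of the windows of a class form a bracket of width $\delta$.
\end{proof}

\subsection{Small windows}
Let $t>0$. If $W\in\cW_{n,k}$ and $Z_W-\sqrt{2\log(eN/|W|)}>t$, then $p_W\le\exp\{-(t+\sqrt{2k})^2/2\}$. By Theorem~\ref{thm:vc} and Lemma~\ref{lem:brackets}, the probability that this happens for some $W\in\cW_{n,k}$ is at most
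\begin{equation}\label{eq:scale}
C(k+t^2)^C\exp\{-t\sqrt{2k}-t^2/2\}.
\end{equation}
Summing over $k\ge1$ proves Theorem~\ref{thm:inv}(a).

Let $\DD_{n,h}$ be defined as $\DD_n$, but using only the sets $R$ with $|R|\ge h$. We have $|nR\cap\Omega|/N\to|R|$ uniformly over convex sets. The bound \eqref{eq:scale} is summable in $k$ for every $t>0$, so
\begin{equation}\label{eq:small}
\lim_{h\to0}\limsup_{n\to\infty}\P[\DD_n-\DD_{n,h}>t]=0,\qquad t>0 .
\end{equation}
For permutation $p$-values we apply \eqref{eq:scale} given the order statistics.

\subsection{Large windows}
The $p$-values are invariant under increasing affine maps of the data, so we may assume mean $0$ and variance $1$. We use the functional central limit theorem for VC classes~\cite{alexander}, \cite[Sec.~2.11]{vw}: the process $S_{nR\cap\Omega}/\sqrt N$ converges weakly to $\mathbf B(R)$ in $\ell^\infty(\cR\cup\{[0,1]^d\})$.

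By the central limit theorem, $\bar F_l(z\sqrt l)\to\bar\Phi(z)$ uniformly in $z$ as $l\to\infty$. The standardized sums over windows with $|R|\ge h$ are uniformly bounded in probability. Hence, for exact $p$-values, $Z_W-S_W/\sqrt{|W|}\to0$ in probability, uniformly over these windows.

For permutation $p$-values we use H\'ajek's theorem~\cite{hajek}. It states that the standardized sum of a sample without replacement is asymptotically normal if the sampling fraction stays away from $0$ and $1$ and $\max_i(x_i-\bar x)^2/\sum_i(x_i-\bar x)^2\to0$. The last condition holds in probability for i.i.d.\ data of finite variance, and the sample variance tends to $1$. Hence
$$
Z_W-\frac{S_W-|W|S_\Omega/N}{\sqrt{|W|(1-|W|/N)}}\to0
$$
in probability, uniformly over $h\le|R|\le1/3$.

In both cases the continuous mapping theorem shows that $\DD_{n,h}$ converges in distribution to the supremum in Theorem~\ref{thm:inv}(b), restricted to $|R|\ge h$. As $h\to0$ these variables increase to the full supremum, which is finite by part (a). Together with \eqref{eq:small} this proves part (b).

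\end{document}
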